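# A short proof of ballistic transport for discrete Schrödinger operators with decaying potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=-\Delta+V$ on $\ell^2(\mathbb Z^d)$ with $V_n=o(|n|^{-1})$. A theorem of Damanik and Zhao says that every initially finite position moment of an absolutely continuous state grows ballistically. We give a short, self-contained proof that uses only bounded operators. One commutator computation, with the position truncated at a distance proportional to the time, gives the lower bound for all moments at once. The same proof covers long-range potentials and all states with a nonzero continuous component.

## 1. Introduction

Let $V:\mathbb Z^d\to\mathbb R$ be bounded, where $d\ge1$. Write $m\sim n$ if $m=n\pm e_j$ for some $j$, and set

$$
(\Delta\psi)_n=\sum_{m\sim n}\psi_m,\qquad H=-\Delta+V,\qquad u(t)=e^{-itH}u .
$$

We identify a function on $\mathbb Z^d$ with its multiplication operator. The $\ell^2$ norm is $\|\cdot\|$, and

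$$
\|\psi\|_r=\|\langle n\rangle^r\psi\|,\qquad \langle n\rangle=(1+|n|^2)^{1/2}.
$$

The absolutely continuous subspace of $H$ is $\mathcal H_{\rm ac}$.

**Theorem 1** (Damanik–Zhao [3, Theorem 1.1]). *Suppose $V_n=o(|n|^{-1})$ as $|n|\to\infty$. Let $r>0$ and $0\ne u\in\mathcal H_{\rm ac}$, with $\|u\|_r<\infty$. Then there is $C>1$ such that*

$$
C^{-1}t^r\le\|u(t)\|_r\le C\,t^r\qquad\text{for all }t\ge1. \tag{1}
$$

### Previous work

The upper bound holds without any decay of $V$ and is well known; see [2], and [9] for the continuum. For rapidly decaying potentials, lower bounds on the second moment can be obtained from wave operators; see the survey [1]. Minimal escape velocity estimates [6, 11] and the propagation estimates of [5] apply under weak commutator assumptions. They are local in energy and are stated for a conjugate operator rather than for the position.

To our knowledge, the only previous proof of Theorem 1 is the one in [3]. It has four stages:

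1. A Mourre estimate is proved on small energy intervals, using the Helffer–Sjöstrand calculus.
2. The lower bound for $r=1$ is obtained by splitting the state into energy windows and controlling the cross terms and the thresholds.
3. The upper bound is proved by induction for integer $r$, and then by interpolation.
4. The lower bound is extended to $r>1$ by Jensen's inequality. It is extended to $r<1$ by interpolation, a refined upper bound, and approximation by better localized vectors inside $\mathcal H_{\rm ac}$.

### What is new

Our proof needs no energy localization, no unbounded conjugate operator, no interpolation, no approximation inside $\mathcal H_{\rm ac}$, and no case distinction in $r$. It uses no result from [3] or from Mourre theory.

The lower bound follows from an explicit escape estimate that requires no moment condition. Let

$$
\mathcal Z=\{-2d,-2d+4,\dots,2d\},\qquad f(E)=\operatorname{dist}(E,\mathcal Z).
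$$

**Theorem 2.** *Suppose $V_n=o(|n|^{-1})$. Let $u\in\mathcal H_{\rm ac}$ with $\|u\|=1$, and put $v=\frac1{4d}\langle u,f(H)u\rangle$. Then $v>0$ and*

$$
\liminf_{t\to\infty}\big\|\mathbf 1_{\{|n|>vt\}}\,u(t)\big\|\ge v^2 .
$$

Sections 2–4 contain the complete proofs of Theorems 1 and 2. Section 5 shows that the same argument works under weaker hypotheses on both $V$ and $u$.

The ingredients have a history. As in [3], we use Mourre's idea [7] of a commutator that is positive up to a compact error. Truncating a virial identity to remove a moment assumption is a device of Ogawa and Tsutsumi [8] for the nonlinear Schrödinger equation. In that setting, Du, Wu and Zhang [4] use such an identity over times proportional to the truncation radius, as we do here.

## 2. Elementary facts

For a bounded operator $B$, the derivative of $e^{isH}Bu(s)$ is $e^{isH}\,i[H,B]u(s)$. Hence

$$
\frac{d}{ds}\langle u(s),Bu(s)\rangle=\langle u(s),i[H,B]u(s)\rangle \tag{2}
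$$

and, for $s\ge0$,

$$
\|Bu(s)\|\le\|Bu\|+\int_0^s\|[H,B]u(\tau)\|\,d\tau. \tag{3}
$$

A bounded function $w$ on $\mathbb Z^d$ commutes with $V$, so

$$
([H,w]\psi)_n=\sum_{m\sim n}(w_n-w_m)\psi_m. \tag{4}
$$

If $u\in\mathcal H_{\rm ac}$, then $u(s)\to0$ weakly by the Riemann–Lebesgue lemma. So $\|Ku(s)\|\to0$ for every compact operator $K$, and in particular

$$
\frac1t\int_0^t\|Ku(s)\|\,ds\longrightarrow0\qquad(t\to\infty). \tag{5}
$$

## 3. Proof of Theorem 2

The function $f$ is positive outside a finite set, and the spectral measure of $u$ has no atoms. Thus $v>0$.

Define the velocity operators

$$
(P_j\psi)_n=i(\psi_{n-e_j}-\psi_{n+e_j}),\qquad 1\le j\le d.
$$

Under the Fourier transform $\psi\mapsto\sum_n\psi_ne^{-in\cdot\theta}$, the operator $P_j$ becomes multiplication by $2\sin\theta_j$, and $\Delta$ becomes multiplication by $2\sum_j\cos\theta_j$. So $P_j$ is self-adjoint, has norm $2$, and commutes with $\Delta$.

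We estimate the time average of $\sum_j\|P_ju(s)\|^2$ from below and from above.

### Step 1. The mean square velocity is bounded below

Rounding each $\cos\theta_j$ to a nearest point of $\{-1,1\}$ moves $-2\sum_j\cos\theta_j$ into $\mathcal Z$. Therefore

$$
f\Big(-2\sum_j\cos\theta_j\Big)\le2\sum_j(1-|\cos\theta_j|)\le2\sum_j\sin^2\theta_j .
$$

This says that $\sum_jP_j^2\ge2f(-\Delta)$.

Since $V_n\to0$, the operator $V$ is compact. Hence $p(H)-p(-\Delta)$ is compact for every polynomial $p$. By the Weierstrass approximation theorem, $f(H)-f(-\Delta)$ is compact too. Moreover, $\langle u(s),f(H)u(s)\rangle=4dv$ for all $s$. So (5) gives

$$
\sum_{j=1}^d\frac1t\int_0^t\|P_ju(s)\|^2\,ds\ \ge\ 8dv-o(1)\qquad(t\to\infty). \tag{6}
$$

### Step 2. A truncated virial inequality

Fix $j$ and an integer $R\ge1$, and write $P=P_j$. Let $Y$ be the truncated coordinate

$$
Y_n=\max\{-R,\min\{n_j,R\}\},\qquad\text{so that}\qquad |Y_n|\le\min\{|n|,R\}.
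$$

By (4),

$$
(i[H,Y]\psi)_n=i(Y_n-Y_{n-e_j})\psi_{n-e_j}-i(Y_{n+e_j}-Y_n)\psi_{n+e_j}.
$$

Each increment of $Y$ in this formula equals $1$ or $0$. Thus $\|[H,Y]\|\le2$, and (3) gives

$$
\|Yu(s)\|\le\|Yu\|+2s. \tag{7}
$$

An increment equals $0$ only if $|Y|=R$ at both of its endpoints. So the self-adjoint operator $D=P-i[H,Y]$ satisfies $|(D\psi)_n|\le R^{-1}\sum_{m=n\pm e_j}|Y_m\psi_m|$. Hence

$$
\|D\psi\|\le\frac2R\|Y\psi\|. \tag{8}
$$

Next put $W_m=\max_{n\sim m}|n|\,|V_n-V_m|$. This function does not depend on $R$, and it tends to zero at infinity by the hypothesis on $V$. So $W$ is compact. Since $|Y_n|\le|n|$, we have $|(Y[V,P]\psi)_n|\le\sum_{m=n\pm e_j}W_m|\psi_m|$. Hence

$$
\|Y[V,P]\psi\|\le2\|W\psi\|. \tag{9}
$$

Because $P$ commutes with $\Delta$,

$$
i[H,YP]=i[H,Y]P+iY[V,P]=P^2-DP+iY[V,P].
$$

Apply (2) with $B=YP$ and take real parts. Using $\|u(s)\|=1$, $\|P\|=2$ and then (7)–(9), we obtain

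$$
\begin{aligned}
\|Pu(s)\|^2-\frac d{ds}\operatorname{Re}\langle Yu(s),Pu(s)\rangle
&\le2\|Du(s)\|+\|Y[V,P]u(s)\|\\
&\le\frac4R\big(\|Yu\|+2s\big)+2\|Wu(s)\|.
\end{aligned}
$$

Integration over $[0,t]$ gives

$$
\int_0^t\|Pu(s)\|^2ds\le2\|Yu(t)\|+\frac{4t^2}R+\Big(2+\frac{4t}R\Big)\|Yu\|+2\int_0^t\|Wu(s)\|\,ds. \tag{10}
$$

### Step 3. Choice of the truncation

Inequality (10) holds for every $t>0$ and every integer $R\ge1$. Take $R=\lceil t/v\rceil$, let $t\to\infty$, and write

$$
M(t)=\|\mathbf 1_{\{|n|>vt\}}u(t)\|\le1.
$$

We bound the four terms on the right of (10).

- Splitting at $|n|=vt$ gives $\|Yu(t)\|\le vt+RM(t)$. So the first term is at most $2vt+2tM(t)/v+2$.
- The second term is at most $4vt$.
- The third term is $o(t)$. Indeed, $|Y_n|/R\le\min\{|n|/R,1\}$, so $\|Yu\|/R\to0$ by dominated convergence.
- The fourth term is $o(t)$ by (5).

Thus, for each $j$,

$$
\frac1t\int_0^t\|P_ju(s)\|^2\,ds\le6v+\frac2vM(t)+o(1).
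$$

Summing over $j$ and comparing with (6), we find $8v\le6v+\frac2vM(t)+o(1)$. That is, $M(t)\ge v^2-o(1)$. ∎

## 4. Proof of Theorem 1

We may assume that $\|u\|=1$.

**Lower bound.** By Theorem 2, there is $T\ge1$ such that, for $t\ge T$,

$$
\|u(t)\|_r\ge(vt)^r\,\|\mathbf 1_{\{|n|>vt\}}u(t)\|\ge\tfrac12v^{r+2}\,t^r .
$$

For $1\le t\le T$, we have $\|u(t)\|_r\ge1\ge T^{-r}t^r$.

**Upper bound.** Fix $t\ge1$ and $N\ge1$, and take the bounded weight

$$
w_n=(t+\min\{|n|,N\})^r.
$$

For $m\sim n$ we have $w_n/w_m\le(1+1/t)^r\le e^{r/t}\le1+e^r/t$. The same bound holds with $m$ and $n$ exchanged, so $|w_n-w_m|\le e^rt^{-1}w_m$. By (4),

$$
\|[H,w]\psi\|\le\frac{2de^r}{t}\,\|w\psi\|.
$$

Now (3) and Gronwall's inequality on $[0,t]$ give $\|wu(t)\|\le\exp(2de^r)\|wu\|$. Let $N\to\infty$, using monotone convergence. Since $\langle n\rangle\le t+|n|\le2t\langle n\rangle$, we conclude that

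$$
\|u(t)\|_r\le2^r\exp(2de^r)\,\|u\|_r\,t^r .
$$

This completes the proof of Theorem 1. ∎

## 5. What the same proof gives

Let $\mathcal H_{\rm pp}$ be the closed span of the eigenvectors of $H$, and let $\mathcal H_{\rm c}=\mathcal H_{\rm pp}^\perp$.

**Theorem 3.** *Suppose that, as $|n|\to\infty$,*

$$
V_n\to0\qquad\text{and}\qquad V_{n+e_j}-V_n=o(|n|^{-1})\quad(1\le j\le d). \tag{11}
$$

*Then the conclusion of Theorem 2 holds for every unit vector in $\mathcal H_{\rm c}$. Moreover, (1) holds for every $r>0$ and every $u\notin\mathcal H_{\rm pp}$ with $\|u\|_r<\infty$.*

For example, (11) holds for $V_n=\lambda\langle n\rangle^{-\gamma}$ with any $\lambda\in\mathbb R$ and $\gamma>0$.

*Proof.* Section 3 used the hypothesis on $V$ only to know that $V$ and $W$ are compact. Both facts follow from (11).

It used absolute continuity only to know that the spectral measure of $u$ has no atoms and that (5) holds. For $u\in\mathcal H_{\rm c}$ there are no atoms. The RAGE theorem [10, Theorem XI.115] states that $t^{-1}\int_0^t\|Ku(s)\|^2ds\to0$ for $u\in\mathcal H_{\rm c}$ and compact $K$. This gives (5) by the Cauchy–Schwarz inequality, and the first assertion follows.

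For the second, write $u=u_{\rm c}+u_{\rm pp}$ and rescale so that $\|u_{\rm c}\|=1$. Let $v=\frac1{4d}\langle u_{\rm c},f(H)u_{\rm c}\rangle>0$. The contractions $\mathbf 1_{\{|n|>vt\}}e^{-itH}$ tend to zero on every eigenvector as $t\to\infty$, and hence on all of $\mathcal H_{\rm pp}$. The first assertion, which needs no moment condition on $u_{\rm c}$, therefore gives

$$
\liminf_{t\to\infty}\|\mathbf 1_{\{|n|>vt\}}u(t)\|\ge v^2 .
$$

Since $\|u\|\ge1$, the argument of Section 4 applies unchanged. ∎
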